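\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[top=2cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\title{A short proof of the localisation/delocalisation transition\\
for height functions on sparsely pinned random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider integer-valued height functions on a supercritical Bienaymé tree with mean offspring $m$, pinned to zero at each node of generation $n$ independently with probability $p_n$.
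Aru and Blanc have shown that the height at the root undergoes a localisation/delocalisation transition at $p_n\asymp n/m^n$, with a Gaussian scaling limit in the delocalised phase.
We give a short elementary proof of their theorem, under the same assumptions.
Each phase is handled by one induction along the tree, and the randomness of the tree by a second moment computation.
No concentration result for branching random walks and no monotonicity in the boundary conditions are needed.
\end{abstract}

\section*{Introduction and main results}

We revisit the phase transition found by Aru and Blanc \cite{AB} for height functions on random trees with few pinned leaves.
Our aim is to show that their main theorem, scaling limit included, can be read off the recursion satisfied by the partition functions.

\paragraph{Integer-valued random height functions.}
In this paper, a \emph{tree of height $n$} is a finite rooted tree $T$ all of whose leaves belong to generation $n\geq1$.
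We write $\varnothing$ for the root, $|u|$ for the generation of a node $u$, and $\partial T$ for the set of leaves.
Let $\nu$ be a symmetric, finitely supported probability measure on $\Z$, with variance $\sigma^2$.
The \emph{$\nu$-height function} on $T$ is the random function $H:T\to\Z$ which vanishes on $\partial T$, and which is equal to a given such function $h$ with probability proportional to
\begin{equation}\label{eq:weight}
\prod_{u\in T}\ \prod_{\text{$v$ child of $u$}}\nu(h_v-h_u).
\end{equation}
The total weight is finite, and it is positive (take $h_u=(n-|u|)r$ with $\nu(r)>0$).
By symmetry, $H$ is centred.

\paragraph{Bienaymé trees with sparse pinning.}
Let $\cT$ be a Bienaymé tree whose offspring distribution $\mu$ has a finite second moment and satisfies $\mu(0)=0$ and $\mu(1)<1$.
Call $m>1$ the mean of $\mu$.
Given $n\geq1$ and $p\in{]0,1]}$, mark each node of generation $n$ independently with probability $p$, and let $\cB_n$ be the set of marked nodes.
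The \emph{pruned tree} $\cT_n^p$ consists of the marked nodes and their ancestors, conditioned on $\cB_n\neq\emptyset$.
It is a tree of height $n$.
(The discarded branches play no role, as the weights of their free increments sum to one.)

\paragraph{Main result.}
Fix a sequence $p_n\in{]0,1]}$, and given $\cT_n^{p_n}$, let $H_n$ be the $\nu$-height function on this tree.
We give a new proof of the following statement.

\begin{thm}[Aru and Blanc {\cite[Theorem 1]{AB}}]\label{thm:main}
\leavevmode
\begin{itemize}
\item \emph{Delocalisation:} If $m^np_n/n\to0$, then $\#\partial\cT_n^{p_n}/n\to0$ in probability, and
\[\Prob\left(\sqrt{\frac{\#\partial\cT_n^{p_n}}{n}}\cdot H_n(\varnothing)\in\cdot\ \middle|\ \cT_n^{p_n}\right)\longrightarrow\mathcal{N}\left(0,\sigma^2\right)\]
in probability, for the topology of weak convergence of probability measures on $\R$.
\item \emph{Localisation:} If $\nu$ is uniform on $\{-1,1\}$ and $\inf_{n\geq1}m^np_n/n>0$, then the sequence $\left(\V\left(H_n(\varnothing)\mid\cT_n^{p_n}\right)\right)_{n\geq1}$ is tight.
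\end{itemize}
\end{thm}

\paragraph{The starting point for the proof.}
Both phases will be controlled by one statistic.
For a tree $T$ of height $n$, let $N(u)$ be the number of leaves descending from $u$ (with $N(u)=1$ if $u$ is a leaf), and set
\[N=\#\partial T,\qquad M_j=\max_{|u|=j}N(u),\qquad D=D(T)=\sum_{j=0}^n(j+1)(M_j-1).\]
Note that $N=M_0\leq D+1$.
We will see that $\E[D(\cT_n^p)]=O(1+m^np)$, which reduces Theorem \ref{thm:main} to a statement on deterministic trees:

\begin{thm}\label{thm:det}
For each $n\geq1$, let $T_n$ be a tree of height $n$, and let $H_n$ be the $\nu$-height function on $T_n$.
\begin{enumerate}[label=(\roman*)]
\item If $D(T_n)/n\to0$, then $\sqrt{\#\partial T_n/n}\cdot H_n(\varnothing)\to\mathcal{N}(0,\sigma^2)$ in distribution.
\item If $\nu$ is uniform on $\{-1,1\}$, then $\V(H_n(\varnothing))\leq2+4(n+D(T_n))/\#\partial T_n$ for all $n$.
\end{enumerate}
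\end{thm}

Let us explain the idea behind (i), which is the main point.
The law of the height at the root is built from the leaves by products and convolutions with $\nu$, and we follow the \emph{curvature} $(-\ln F)''$ of (a smooth interpolation $F$ of) the partition function through these operations.
The tree ends with $N$ long disjoint paths, each of which has curvature about $1/(\sigma^2n)$.
Products add curvatures, and a convolution lowers the curvature by at most a constant times its square.
When $D=o(n)$, these quadratic losses are negligible, and the curvature at the root is asymptotic to the constant $N/(\sigma^2n)$.
This is the Gaussian limit.

\paragraph{Some context.}
We now compare this argument with the existing ones, and indicate what it borrows from them.

\subparagraph{The original proof.}
In \cite{AB}, the tree is cut above its last branching point, and the partition function is written as an expectation over a branching random walk.
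That expectation is evaluated with a concentration theorem for the empirical second moment of the walk, whose proof takes two rounds of the entropy method and a moment comparison.
The argument also uses a local limit theorem with explicit errors, and the description of $\cT_n^p$ as an inhomogeneous branching process due to Ayuso Ventura and Berger \cite{AVB}.
Localisation requires in addition a monotonicity property obtained from Holley's criterion.
We keep from \cite{AB} the cut, the quantities $M_j$ and the use of second moments to control them, and the branching random walk formula, which we only need for a crude tail bound.
None of the other ingredients is used here.
In particular, we bypass the concentration theorem \cite[Theorem 4]{AB}, and do not reprove it.

\subparagraph{Inductions along the tree.}
On regular trees, Benjamini, Häggström and Mossel \cite{BHM} and Peled, Samotij and Yehudayoff \cite{PSY} obtained localisation by propagating bounds on ratios of partition functions; the first paper also contains the Gaussian limit for starlike trees with $\pm1$ steps.
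Lammers and Toninelli \cite{LT} propagated strong log-concavity.
The closest work to ours is that of Heller and Spinka \cite{HS}, who propagate upper and lower bounds on a discrete curvature when $\nu$ is uniform on $\{-1,1\}$ or on an interval, and compare the variance with the effective resistance up to multiplicative constants.
To get a scaling limit for every $\nu$, we need asymptotically matching bounds that do not rely on log-concavity of $\nu$.
They come from starting the induction after the long paths, where the curvature is already small and almost constant.
The formula \eqref{eq:BL} that drives this induction is classical, see for instance Brascamp and Lieb \cite{BL}.

As for localisation, it is observed in \cite{AB} that it can also be derived from \cite{HS}, and we claim no novelty for the bound in Theorem \ref{thm:det}(ii).
Our proof of it follows the scheme of \cite{HS}, with strong log-concavity replaced by a linear inequality.
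This inequality obeys the series and parallel laws directly, and gives the variance bound by a summation by parts, with no discussion of parity or supports and no comparison with discrete Gaussian laws.

\tableofcontents

\section{Preliminary estimates on the pruned tree}\label{sec:tree}

In this section, we reduce Theorem \ref{thm:main} to Theorem \ref{thm:det}.
Let $Z_n$ be the size of generation $n$ of $\cT$.
We use one classical fact \cite[Chapter I, Section 6]{AN}: for a supercritical offspring distribution with finite variance, $Z_n/m^n$ converges in $L^2$ to a random variable $W$, which is almost surely positive on the survival event.
Here $W>0$ almost surely because $\mu(0)=0$, and $C_0:=\sup_{n\geq0}\E[Z_n^2]/m^{2n}$ is finite.

\begin{lem}\label{lem:tree}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There is a constant $C=C(\mu)$ such that $\E[D(\cT_n^p)]\leq C(1+m^np)$ for all $n$ and $p$.
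\item If $m^np_n\to\infty$, then the sequence $\left(m^np_n/\#\partial\cT_n^{p_n}\right)_{n\geq1}$ is tight.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\lambda=m^np$.
We work on $\cT$ before conditioning, and write $N(u)$ for the number of marked nodes descending from $u$, and $N=\#\cB_n$.

(i) For $0\leq j\leq n$, let $Q_j=\sum_{|u|=j}N(u)(N(u)-1)$.
This counts the ordered pairs of distinct marked nodes having the same ancestor in generation $j$, so that
\[\E[Q_j]=m^j\cdot\E[Z_{n-j}(Z_{n-j}-1)]\cdot p^2\leq C_0\lambda^2m^{-j}.\]
In particular, $\E[N]=\lambda$ and $\E[N^2]=\lambda+\E[Q_0]\leq\lambda(1+C_0\lambda)$, and the Cauchy--Schwarz inequality gives $\Prob(N\geq1)\geq\lambda/(1+C_0\lambda)$.
On the event $N\geq1$, we have $(M_j-1)^2\leq Q_j$.
Therefore
\[\E[M_j-1\mid N\geq1]\leq\left(\frac{\E[Q_j]}{\Prob(N\geq1)}\right)^{1/2}\leq(1+C_0\lambda)\,m^{-j/2}.\]
Multiplying by $j+1$ and summing over $j$ proves (i).

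(ii) Given $\cT$, the variable $N$ is binomial with parameters $Z_n$ and $p=p_n$, hence
\[\E\left[\left(N/\lambda-Z_n/m^n\right)^2\right]\leq1/\lambda\longrightarrow0.\]
Thus $N/\lambda\to W$ in probability.
As $W>0$, we get $\Prob(N\geq1)\to1$, and the law of $\lambda/N$ given $N\geq1$ converges to that of $1/W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:det}]
Write $D_n=D(\cT_n^{p_n})$ and $N_n=\#\partial\cT_n^{p_n}$.

Suppose that $m^np_n/n\to0$.
By Lemma \ref{lem:tree}(i) and Markov's inequality, there is a positive sequence $\delta_n\to0$ such that $\Prob(D_n\leq\delta_nn)\to1$.
Since $N_n\leq D_n+1$, it follows that $N_n/n\to0$ in probability.
Up to isomorphism, there are finitely many trees $T$ of height $n$ with $D(T)\leq\delta_nn$.
Among them, let $T_n$ maximise the Prohorov distance between the law of $\sqrt{\#\partial T/n}\cdot H(\varnothing)$ and $\mathcal{N}(0,\sigma^2)$.
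This maximal distance tends to zero by Theorem \ref{thm:det}(i), which proves the delocalisation statement.

Suppose now that $\nu$ is uniform on $\{-1,1\}$ and that $\inf_nm^np_n/n>0$.
By Theorem \ref{thm:det}(ii),
\[\V\left(H_n(\varnothing)\mid\cT_n^{p_n}\right)\leq2+4\cdot\frac{n+D_n}{m^np_n}\cdot\frac{m^np_n}{N_n}.\]
By Lemma \ref{lem:tree}, the first fraction has bounded expectation and the second one is tight.
Hence their product is tight.
\end{proof}

\section{The Gaussian case}\label{sec:gauss}

In this section, we estimate the effective resistance of a tree $T$ of height $n$, which is the variance at the root for Gaussian increments.
This will be used for localisation.
Set $R_u=0$ if $u$ is a leaf, and otherwise
\begin{equation}\label{eq:res}
\frac{1}{R_u}=\sum_{\text{$v$ child of $u$}}\frac{1}{R_v+1}.
\end{equation}

\begin{lem}\label{lem:res}
We have $n\leq N\cdot R_\varnothing\leq n+D$.
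\end{lem}

\begin{proof}
Let $\rho_j=M_{j+1}+\dots+M_n$.
We show by downward induction on $j=|u|$ that $n-j\leq N(u)R_u\leq\rho_j$.
All three terms vanish for $j=n$.
If $j<n$ and $v$ is a child of $u$, adding $1\leq N(v)\leq M_{j+1}$ to the induction hypothesis gives $n-j\leq N(v)(R_v+1)\leq\rho_j$, that is,
\[\frac{N(v)}{\rho_j}\leq\frac{1}{R_v+1}\leq\frac{N(v)}{n-j}.\]
Summing over $v$ completes the induction.
Finally, $\rho_0\leq n+D$.
\end{proof}

\begin{rem}
Since $R_\varnothing$ is the variance at the root of the discrete Gaussian free field with zero boundary conditions on $\partial T$, Lemmas \ref{lem:tree} and \ref{lem:res} also prove the Gaussian counterpart \cite[Theorem 3]{AB} of Theorem \ref{thm:main}: on $\cT_n^{p_n}$, we have $NR_\varnothing/n\to1$ in probability if $m^np_n/n\to0$, and $R_\varnothing$ is tight if $\inf_nm^np_n/n>0$.
\end{rem}

\section{Integer-valued random height functions}\label{sec:integer}

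In this section, we prove Theorem \ref{thm:det}.
If $\sigma=0$, then the height function vanishes and there is nothing to prove, so we suppose that $\sigma>0$.
Let $L=\max\{|z|:\nu(z)>0\}$, and let $s_n=\sigma\sqrt{n}$.

\subsection{Preliminaries}

For a function $F$ on $\Z$ or on $\R$, we write $(\nu*F)(x)=\sum_{z\in\Z}\nu(z)F(x-z)$.
Given a node $u$ and $y\in\Z$, let $f_u(y)$ be the total weight \eqref{eq:weight} of the functions on the subtree rooted at $u$ which vanish on its leaves and take the value $y$ at $u$.
The law of the height at the root is proportional to $f_\varnothing$.
We have $f_u=\mathbf{1}_{\{0\}}$ if $u$ is a leaf, and otherwise, summing over the heights of the children,
\begin{equation}\label{eq:rec}
f_u=\prod_{\text{$v$ child of $u$}}(\nu*f_v).
\end{equation}
In particular, if the subtree rooted at $u$ is a path with $k$ edges, then $f_u$ is the $k$-fold convolution $P_k$ of $\nu$.

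Fix $r$ with $\nu(r)>0$, let $d\geq1$ be the greatest common divisor of the differences between points of the support of $\nu$, and set $\Lambda_k=kr+d\Z$.
Then $P_k$ is supported in $\Lambda_k$, and $f_u$ is supported in $\Lambda_{n-|u|}$.
The usual Fourier proof of the local limit theorem \cite{GK} gives the following statement, in which $\varphi$ denotes the standard Gaussian density.

\begin{lem}\label{lem:llt}
Let $(k_n)$ be a sequence of non-negative integers with $k_n/n\to1$.
There are smooth even functions $g_n:\R\to\R$, with $g_n=P_{k_n}$ on $\Lambda_{k_n}$, such that $x\mapsto(s_n/d)\,g_n(s_nx)$ and its first two derivatives converge uniformly on $\R$ to $\varphi$, $\varphi'$ and $\varphi''$.
\end{lem}

\begin{proof}
The characteristic function $\hat\nu$ of $\nu$ is real and even, and so is the smooth function
\[g_n(x)=\frac{d}{2\pi}\int_{-\pi/d}^{\pi/d}\hat\nu(t)^{k_n}e^{-itx}\,\mathrm{d}t.\]
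By Fourier inversion, $g_n=P_{k_n}$ on $\Lambda_{k_n}$.
A change of variables gives
\[\frac{s_n}{d}\,g_n(s_nx)=\frac{1}{2\pi}\int_\R\chi_n(t)e^{-itx}\,\mathrm{d}t,\quad\text{where}\quad\chi_n(t)=\hat\nu(t/s_n)^{k_n}\cdot\mathbf{1}(|t|\leq\pi s_n/d).\]
We have $\hat\nu(t)=1-\sigma^2t^2/2+o(t^2)$ near zero, so $\chi_n(t)\to e^{-t^2/2}$ for each $t$.
Moreover, $|\hat\nu(t)|<1$ for $0<|t|\leq\pi/d$ by the definition of $d$, so there is $c>0$ such that $|\hat\nu(t)|\leq e^{-ct^2}$ for $|t|\leq\pi/d$.
Hence $|\chi_n(t)|\leq e^{-ct^2/(2\sigma^2)}$ once $k_n\geq n/2$.
By dominated convergence, $\int_\R(1+t^2)|\chi_n(t)-e^{-t^2/2}|\,\mathrm{d}t\to0$, which implies the three uniform convergences.
\end{proof}

\subsection{Key lemma}

We say that a smooth function $F:\R\to\R$ has \emph{curvature in $[\alpha,\beta]$} on an interval if $F>0$ and $\alpha\leq(-\ln F)''\leq\beta$ on that interval.
Such bounds add up when functions are multiplied.
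Here is what happens under convolution.

\begin{lem}\label{lem:key}
Let $0\leq\alpha\leq\beta$ and $b>0$.
If $F$ has curvature in $[\alpha,\beta]$ on $[-b-L,b+L]$, then $\nu*F$ has curvature in $[\alpha-L^2\beta^2,\beta]$ on $[-b,b]$.
\end{lem}

\begin{proof}
Write $F=e^{-U}$ on $[-b-L,b+L]$, and fix $x\in[-b,b]$.
Let $\xi$ be a random variable with $\Prob(\xi=z)$ proportional to $\nu(z)F(x-z)$.
Differentiating twice, we find
\begin{equation}\label{eq:BL}
\left(-\ln(\nu*F)\right)''(x)=\E\left[U''(x-\xi)\right]-\V\left(U'(x-\xi)\right).
\end{equation}
The expectation belongs to $[\alpha,\beta]$.
The variance belongs to $[0,L^2\beta^2]$, because $|U'(x-\xi)-U'(x)|\leq L\beta$.
\end{proof}

\subsection{Gaussian scaling limit}

\begin{proof}[Proof of Theorem \ref{thm:det}(i)]
We drop the index $n$ from the quantities attached to $T_n$, and take $n$ large throughout.
Let $K$ be the smallest $j$ such that $M_j=1$.
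Generation $K$ has $N$ nodes, and each of them is the root of a path with $n-K$ edges.
Since $M_j\geq2$ for $j<K$, we have $K(K+1)/2\leq D$.
The assumption $D=o(n)$ therefore gives
\begin{equation}\label{eq:geom}
K=o\left(\sqrt n\right),\qquad N=o(n),\qquad M_1+\dots+M_K\leq K+D=o(n).
\end{equation}
In particular, $LK\leq s_n$.
Let $g_n$ be given by Lemma \ref{lem:llt} with $k_n=n-K$.
Define smooth even functions $F_u$ on $\R$ by setting $F_u=g_n$ for $|u|=K$, and by using the recursion \eqref{eq:rec} for $|u|<K$.
If $y\in\Lambda_{k+1}$ and $\nu(z)>0$, then $y-z\in\Lambda_k$; so by induction, $F_u=f_u$ on $\Lambda_{n-|u|}$.

\medskip

\emph{Step 1: curvature at the root.}
On each compact interval, $\varphi$ is bounded away from zero and $(-\ln\varphi)''=1$.
Thus, by Lemma \ref{lem:llt}, for each fixed $A$, the function $g_n$ is eventually positive on $[-As_n,As_n]$, and $s_n^2(-\ln g_n)''\to1$ uniformly on that interval.
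Letting $A$ grow slowly enough, we obtain $A_n\to\infty$ and $\varepsilon_n\to0$ such that $g_n$ has curvature in $[\alpha,\beta]$ on $\{|x|\leq(A_n+1)s_n\}$, where $\alpha=(1-\varepsilon_n)/s_n^2$ and $\beta=(1+\varepsilon_n)/s_n^2$.
For $0\leq j\leq K$, set
\[\alpha_j=\alpha-L^2\beta^2(M_{j+1}+\dots+M_K).\]
By \eqref{eq:geom}, we have $s_n^2\alpha_0\to1$; in particular, $\alpha_j\geq\alpha_0>0$.
We claim that for $|u|=j\leq K$,
\begin{equation}\label{eq:claim}
\text{$F_u$ has curvature in $[N(u)\alpha_j,N(u)\beta]$ on $\{|x|\leq A_ns_n+Lj\}$.}
\end{equation}
This holds for $j=K$, as $N(u)=1$ and $LK\leq s_n$.
Let $j<K$, and assume the claim in generation $j+1$.
By Lemma \ref{lem:key}, for each child $v$ of $u$, the curvature of $\nu*F_v$ on $\{|x|\leq A_ns_n+Lj\}$ is at most $N(v)\beta$, and at least
\[N(v)\alpha_{j+1}-L^2N(v)^2\beta^2\geq N(v)\left(\alpha_{j+1}-L^2\beta^2M_{j+1}\right)=N(v)\alpha_j.\]
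Summing over $v$ proves \eqref{eq:claim}.

\medskip

\emph{Step 2: the bulk.}
Since $F_\varnothing$ is even, $(\ln F_\varnothing)'(0)=0$.
Integrating \eqref{eq:claim} twice, we get
\begin{equation}\label{eq:bulk}
e^{-N\beta y^2/2}\leq\frac{f_\varnothing(y)}{F_\varnothing(0)}\leq e^{-N\alpha_0y^2/2}\quad\text{for all $y\in\Lambda_n$ with $|y|\leq A_ns_n$.}
\end{equation}
Set $\eta_n=\sqrt N/s_n$.
In \eqref{eq:bulk}, the variable $x=\eta_ny$ runs over the points of a grid with mesh $d\eta_n\to0$ that satisfy $|x|\leq A_n\sqrt N$, where $A_n\sqrt N\to\infty$.
The two bounds are $e^{-s_n^2\beta x^2/2}$ and $e^{-s_n^2\alpha_0x^2/2}$: they converge locally uniformly to $e^{-x^2/2}$, and are at most $e^{-x^2/4}$.
So for every bounded continuous function $\psi$, we have the convergence of Riemann sums
\[\frac{d\eta_n}{F_\varnothing(0)}\sum_{|y|\leq A_ns_n}\psi(\eta_ny)f_\varnothing(y)\longrightarrow\int_\R\psi(x)e^{-x^2/2}\,\mathrm{d}x.\]
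Dividing by the same expression for $\psi=1$ shows that the law of $\eta_nH_n(\varnothing)$ given $|H_n(\varnothing)|\leq A_ns_n$ converges to $\mathcal{N}(0,1)$.
As $\sigma\eta_n=\sqrt{N/n}$, it only remains to remove the conditioning.

\medskip

\emph{Step 3: the tails.}
We compare $f_\varnothing$ with the law $P_n$ of a single random walk.
Place independent variables with law $\nu$ on the edges of $T_n$, and let $S_v$ be their sum along the path from $\varnothing$ to $v$.
Iterating \eqref{eq:rec} up to generation $K$ gives
\begin{equation}\label{eq:brw}
f_\varnothing(y)=\E\Bigg[\prod_{|v|=K}P_{n-K}(y-S_v)\Bigg].
\end{equation}
For $y\in\Lambda_n$, each factor is non-negative, is equal to $g_n(y-S_v)$, and has expectation $P_n(y)$.
Also, $|S_v|\leq LK\leq s_n$.
Set $\tau=d\varphi(4)/s_n$.
Since $\varphi(5)<\varphi(4)<\varphi(3)$, the uniform convergence in Lemma \ref{lem:llt} shows that $g_n(x)\geq\tau$ for $|x|\leq3s_n$, and that $g_n(x)\leq\tau$ for $|x|\geq5s_n$.
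Applying these bounds to all the factors in \eqref{eq:brw} but one, we obtain, for $y\in\Lambda_n$,
\[f_\varnothing(y)\geq\tau^{N-1}P_n(y)\quad\text{if $|y|\leq2s_n$,}\qquad f_\varnothing(y)\leq\tau^{N-1}P_n(y)\quad\text{if $|y|\geq6s_n$.}\]
The law $P_n$ is centred with variance $s_n^2$.
Hence, as soon as $A_n\geq6$, Chebyshev's inequality yields
\[\Prob(|H_n(\varnothing)|>A_ns_n)\leq\frac{\sum_{|y|>A_ns_n}f_\varnothing(y)}{\sum_{|y|\leq2s_n}f_\varnothing(y)}\leq\frac{\sum_{|y|>A_ns_n}P_n(y)}{\sum_{|y|\leq2s_n}P_n(y)}\leq\frac{4}{3A_n^2}\longrightarrow0.\qedhere\]
\end{proof}

\subsection{Localisation}

In this subsection, $\nu$ is uniform on $\{-1,1\}$.
For $R\geq0$, let $\cC(R)$ be the set of even, finitely supported functions $f:\Z\to\R_+$ such that
\begin{equation}\label{eq:cone}
y\cdot f(y+1)\leq R\cdot\big(f(y-1)-f(y+1)\big)\quad\text{for all integers $y\geq0$.}
\end{equation}
For $y=0$, this inequality is automatic, since $f(-1)=f(1)$.
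For $y\geq1$, it reads $f(y+1)\leq\frac{R}{R+y}f(y-1)$.
In particular, if $f\in\cC(R)$, then $f(y+1)\leq f(y-1)$ for all $y\geq0$.

\begin{lem}\label{lem:cone}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $f\in\cC(R)$, then $\nu*f\in\cC(R+1)$.
\item If $f_i\in\cC(R_i)$ with $R_i>0$ for $1\leq i\leq k$, then $f_1\cdots f_k\in\cC(R)$, where $1/R=\sum_i1/R_i$.
\item If the law of $X$ is proportional to some $f\in\cC(R)$, then $\E[X^2]\leq2+4R$.
\end{enumerate}
\end{lem}

\begin{proof}
Both operations preserve evenness, non-negativity and finiteness of the support.

(i) Let $g=2\,\nu*f$, and fix $y\geq1$.
Using \eqref{eq:cone} at $y-1$ and at $y+1$, together with $f(y)\leq f(y-2)$, we get
\begin{align*}
y\cdot g(y+1)&=(y-1)f(y)+(y+1)f(y+2)+\big(f(y)-f(y+2)\big)\\
&\leq(R+1)\big(f(y-2)-f(y+2)\big)=(R+1)\big(g(y-1)-g(y+1)\big).
\end{align*}

(ii) Multiply the inequalities $(1+y/R_i)f_i(y+1)\leq f_i(y-1)$, and use $\prod_i(1+y/R_i)\geq1+y/R$.

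(iii) We may assume that $f$ sums to one.
Multiplying \eqref{eq:cone} by $y$ and summing by parts, we find
\[\frac12\,\E\left[(|X|-1)_+^2\right]=\sum_{y\geq1}y^2f(y+1)\leq R\sum_{y\geq1}y\big(f(y-1)-f(y+1)\big)=R\Big(f(0)+2\sum_{x\geq1}f(x)\Big)=R.\]
The result follows from $X^2\leq2+2(|X|-1)_+^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}(ii)]
We have $\mathbf{1}_{\{0\}}\in\cC(0)$.
Comparing the recursions \eqref{eq:res} and \eqref{eq:rec}, we deduce from the first two points of Lemma \ref{lem:cone}, by induction from the leaves, that $f_u\in\cC(R_u)$ for every node $u$ of $T_n$.
The third point and Lemma \ref{lem:res} then give
\[\V(H_n(\varnothing))\leq2+4R_\varnothing\leq2+4\cdot\frac{n+D(T_n)}{\#\partial T_n}.\]
This ends the proof of Theorem \ref{thm:det}, and with it the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AB}
\textsc{J.~Aru and G.~Blanc},
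\emph{Localisation/delocalisation of random height functions on (random) trees},
arXiv preprint 2611.37939 (2026).

\bibitem{AN}
\textsc{K.~B.~Athreya and P.~E.~Ney},
\emph{Branching Processes},
Springer, 1972.

\bibitem{AVB}
\textsc{I.~Ayuso Ventura and Q.~Berger},
\emph{Ising model on a Galton--Watson tree with a sparse random external field},
Electronic Journal of Probability, 29 (2024), pp.~1--43.

\bibitem{BHM}
\textsc{I.~Benjamini, O.~Häggström and E.~Mossel},
\emph{On random graph homomorphisms into $\mathbb{Z}$},
Journal of Combinatorial Theory, Series B, 78 (2000), pp.~86--114.

\bibitem{BL}
\textsc{H.~J.~Brascamp and E.~H.~Lieb},
\emph{On extensions of the Brunn--Minkowski and Prékopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation},
Journal of Functional Analysis, 22 (1976), pp.~366--389.

\bibitem{GK}
\textsc{B.~V.~Gnedenko and A.~N.~Kolmogorov},
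\emph{Limit Distributions for Sums of Independent Random Variables},
Addison-Wesley, 1954.

\bibitem{HS}
\textsc{A.~Heller and Y.~Spinka},
\emph{Random homomorphisms and Lipschitz functions on trees},
arXiv preprint 2606.29426 (2026).

\bibitem{LT}
\textsc{P.~Lammers and F.~Toninelli},
\emph{Height function localisation on trees},
Combinatorics, Probability and Computing, 33 (2024), pp.~50--64.

\bibitem{PSY}
\textsc{R.~Peled, W.~Samotij and A.~Yehudayoff},
\emph{Grounded Lipschitz functions on trees are typically flat},
Electronic Communications in Probability, 18 (2013), pp.~1--9.

\end{thebibliography}

\end{document}
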